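# The Optimal Redundancy of Feedback Communication over Continuous Individual Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lomnitz and Feder showed that a feedback system can approach the rate $-\frac12\log(1-\hat\rho^2)$ over a real valued channel that has no model, where $\hat\rho$ is the empirical correlation of the input and the output. We determine how closely this rate can be approached. At block length $n$ and error probability $P_e$, the smallest possible loss in rate is of order $(\log(1/P_e)/n)^{2/3}$. We also give a scheme that needs neither the ceiling on the rate nor the set of excluded inputs in their theorem.

## I. Introduction

Feedback makes it possible to fit the rate to a channel about which very little is known. Shayevitz and Feder [5] did so for additive channels with an arbitrary noise sequence, and Eswaran et al. [6] for discrete channels with an arbitrary state sequence. Lomnitz and Feder [1], [2] then gave up the channel model altogether. For a real valued *individual channel* with input $\mathbf x$ and output $\mathbf y$, their target is

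$$R_{\rm emp}=\frac12\log\frac1{1-\hat\rho^2},\qquad \hat\rho=\frac{\mathbf x^T\mathbf y}{\|\mathbf x\|\,\|\mathbf y\|}.\tag{1}$$

The continuous case of their main theorem attains (1) with a Gaussian input, subject to three qualifications. There is a loss $\delta$, called the redundancy, which vanishes as $n$ grows. The rate has a ceiling $\bar R$. A set $J$ of inputs, of small probability, is excluded.

Their later framework [3] dispenses with $J$ and covers many other rate functions. Its adaptive redundancy is in general of order $\sqrt{\log n/n}$, and its authors point out that a tight lower bound is missing. We know of no smaller bound for (1), and of none that is uniform over all values of $R_{\rm emp}$. Vector channels are treated in [4]. Yavas and Tan [7] analyze the correlation metric over unknown Gaussian channels, where a probabilistic law is available.

How many bits does it cost to adapt the rate? For a rate fixed in advance, the total loss is a bounded number of bits [2]. Repeated rateless blocks of equal size lose about $\sqrt n$ bits. We show that the answer is $n^{1/3}$ bits, and we find its dependence on $P_e$. For the continuous case this settles, up to constants, the questions in [1] on overheads and error rates. We do not treat the discrete case.

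## II. Overview of the main results

This section is informal. A rateless block spends about $\lambda=\log(1/P_e)$ bits on verification, and the last, unfinished block is lost. Blocks should therefore be large, except where the transmission is about to end, that is, when about $L=nR_{\rm emp}$ bits have been delivered.

Although the channel is arbitrary, $L$ can be forecast. The residual variance in the first half of the transmission gives an estimate $\hat L$. If the estimate is wrong by $t\le n$, the sequences contain about $t^2/n$ more bits than (1) asks for. A block at distance $t$ from $\hat L$ can therefore have size about $\Delta+t^2/n$, at a net loss of $\Delta$. There are about $\sqrt{n/\Delta}$ such blocks. Balancing $\Delta$ against $\lambda\sqrt{n/\Delta}$ gives $\Delta=n^{1/3}\lambda^{2/3}$. The converse shows that a weak Gaussian channel, which may be cut off at any time, forces this loss on every system.

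We take iterated rateless coding from [1], and likelihood ratios of the input given the output from [3]. We also use the classical ideas of superposition [8], random tree codes [9] and penalized switching between models [10].

## III. Definition of the rate adaptive system

We use the system of [1]. The message is an infinite binary sequence, and the two sides share a random variable $S$. The input $x_k$ is a function of the message, $S$ and the earlier feedback. The feedback at time $k$ is a function of $S$ and $y_1,\dots,y_k$. It is called *output feedback* if it equals $y_k$. From $(\mathbf y,S)$ the decoder produces a rate $R\in[0,\infty]$ and an estimate of the first $\lceil nR\rceil$ message bits.

Since (1) is scale invariant, we take the prior $Q=\mathcal N(0,1)$. We set $\hat\rho=0$ if either vector is zero. The probability $\Pr(\cdot\mid\mathbf x,\mathbf y)$ is over $S$, for a fixed message and a fixed $\mathbf y$, conditioned on the input being $\mathbf x$. The following conditions are required for every message.

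- **(C1)** For every $\mathbf y$, the input has law $Q^n$.
- **(C2)** $\Pr(\text{error}\mid\mathbf x,\mathbf y)\le P_e$ for all $\mathbf x,\mathbf y$.
- **(C3)** There is a set $J$ with $Q^n(J)\le P_A$ such that, for all $\mathbf x\notin J$ and all $\mathbf y$,
$$\Pr\big(R<\min[R_{\rm emp},\bar R]-\delta\mid\mathbf x,\mathbf y\big)\le P_e .$$

As in [3], condition (C3) lets the rate fall short with probability $P_e$, whereas [1] allows no shortfall. Our converse holds under the weaker requirement, and Theorem 3 meets the stronger one.

Logarithms are to base 2, and $n$ is assumed large throughout. We write $p_{\mu,s}$ for the $\mathcal N(\mu,s^2)$ density, $\phi=p_{0,1}$, and $\Phi$ for the distribution function of $Q$. A *grid scale* is a number $2^{j/n}$ with $j\in\mathbb Z$. We use two standard inequalities.

- *Ville:* a nonnegative martingale starting at $M_0$ ever reaches $a$ with probability at most $M_0/a$.
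- *Hoeffding:* for independent $g_i\in[-1,1]$, $\Pr\big(|\sum(g_i-\mathbb Eg_i)y_i|>t\|\mathbf y\|\big)\le2e^{-t^2/2}$.

## IV. Statement of the main results

**Theorem 1.** *For every $P_A,\bar R>0$ there is a constant $C$ such that, for all large $n$ and all $2^{-n}\le P_e\le\frac12$, a system with output feedback satisfies (C1)–(C3) with*
$$\delta=C\left(\frac{\log(1/P_e)}{n}\right)^{2/3}.$$
*With one feedback bit per symbol, the same holds with $\log(n/P_e)$ in place of $\log(1/P_e)$.*

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $n$ be large, $2^{-n}\le P_e\le10^{-3}$, $P_A\le10^{-3}$ and $\bar R\ge1$. Then every system satisfying (C1)–(C3), with any feedback, has*
$$\delta\ge c\left(\frac{\log(1/P_e)}{n}\right)^{2/3}.$$

These two theorems determine the redundancy up to a constant factor. For $P_e\le1/n$, one feedback bit per symbol already attains it. The next theorem removes $J$ and $\bar R$.

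**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $n$ be large and $\lambda=\log(n/P_e)\le n$. A system with output feedback satisfies (C1), (C2) and, surely for every $\mathbf x$ and $\mathbf y$,*
$$R\ \ge\ \Big(1-\frac Cn\Big)R_{\rm emp}-C\Big(\frac\lambda n\Big)^{2/3}-\frac{C\lambda}{n}\log(1+R_{\rm emp}),\tag{2}$$
*with $R=\infty$ when $\hat\rho^2=1$.*

*Conversely, suppose that a system satisfies (C1) and, given any $\mathbf x,\mathbf y$, decodes correctly at a rate of at least $aR_{\rm emp}-\delta$ with probability at least $\frac12$, where $\delta<\infty$. Then $a<1-1/n$.*

If $\lambda\le n/\log^3n$, the last term of (2) can be absorbed into the other two, because $\lambda\log(1+r)\le\lambda\log\lambda+r\log e$.

## V. The proposed rate adaptive schemes

### A. Block sizes

Let $h=\lfloor n/2\rfloor$, and divide time into the halves $I_1=[1,h]$ and $I_2=[h+1,n]$. Let $\alpha_i$ minimize $\|\mathbf x_{I_i}-\alpha\mathbf y_{I_i}\|$, and put
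$$\sigma_i^2=\frac{\|\mathbf x_{I_i}-\alpha_i\mathbf y_{I_i}\|^2}{|I_i|},\qquad L_i=-n\log\sigma_i,\qquad \psi(t)=\min\Big(\frac{t^2}n,\,|t|\Big).$$
The forecast $\hat L$ is the integer in $[0,L_{\max}]$ nearest to $L_1$. Each scheme specifies $L_{\max}$ and a number $\lambda$, and uses $\Delta=n^{1/3}\lambda^{2/3}$. In all cases $1\le\Delta\le2n$.

The message is cut into blocks of $K_1,K_2,\dots$ bits, and $T_b=K_1+\dots+K_b$. The size of block 1 is fixed at time 0, and the scheme says when the other sizes are fixed. A block is *early* if its size is fixed by time $h$, and *late* otherwise. The sizes are
$$K_b=\begin{cases}\lceil\Delta+\psi(T_{b-1})/40\rceil&b\text{ early},\\ \lceil\Delta+\psi(T_{b-1}-\hat L)/40\rceil&b\text{ late}.\end{cases}\tag{3}$$

The *label* of block $b$ is the list of the contents of blocks $1,\dots,b$. With output feedback, the encoder computes $\hat L$ and adds it to the contents of the first late block. The codebook is part of $S$, and has an independent entry for each pair of a time and a label.

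### B. The scheme with one feedback bit

Take $\lambda=\log(n/P_e)$ and $L_{\max}=0.1\,n\log n$.

Define a family $\Theta$ of $n^{O(1)}$ models as follows. For each half, choose times $1\le p\le n+1$ and $0\le\tau\le n$, a number $a\in n^{-8}\mathbb Z\cap[-n,n]$, and a grid scale $s\in[n^{-1/10},n]$. At a time $k$ in that half, the model has density
$$q_{\theta,k}=\begin{cases}p_{0,s}&k\le\tau,\ k<p,\\ p_{ay_k/y_p,\,s}&p\le k\le\tau,\\ \phi&k>\tau,\end{cases}$$
where the mean is 0 if $y_p=0$. The decoding metric is
$$M_k=\frac1{|\Theta|}\sum_{\theta\in\Theta}\prod_{i\le k}\frac{q_{\theta,i}(x_i)}{\phi(x_i)}.\tag{4}$$

Codebook entries have law $Q$. A block that starts after time $t$ is sent as follows.

1. The encoder sends the entries of the block's label.
2. For each candidate content, the decoder evaluates $M_k$, using the blocks it has already decoded.
3. When a candidate has $\log(M_k/M_t)\ge K_b+\lambda$, the decoder accepts it and signals that the block has finished. This is the time at which the next size is fixed.

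When the last early block finishes, the decoder computes $\hat L$. It feeds $\hat L$ back during a pause of $\lceil2\log n\rceil$ symbols, in which the inputs are drawn from $S$.

### C. The scheme for moderate error probabilities

The previous scheme loses $O(\log n)$ bits per block, through the union bound over blocks and the overshoot of the threshold. Both losses matter when $P_e\ge1/n$. We remove the first by tree decoding, and the second by ending each block in small steps.

Keep $\Theta$ and $L_{\max}$, and take $\lambda=\log(1/P_e)$ and $H=7\log n$. Define thresholds by $\Gamma_0=0$ and $\Gamma_b=\Gamma_{b-1}+K_b+\lambda+6$, adding a further $2\log n$ at the first late block. Let $\chi(x)$ be $x/(3\sqrt{\log n})$ clipped to $[-1,1]$. Block $b$ passes through two modes.

1. *Ordinary mode.* The input is a standard Gaussian entry of the label of $b$. The mode ends after the first of its symbols at which $\log M_k\ge\Gamma_b-H$, and the size of block $b+1$ is fixed then. If at that moment $\log M_k\ge\Gamma_b$, the block is instead *aborted*: it stays in the ordinary mode and never finishes.
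2. *Finishing mode.* The label of $b$ supplies a fair sign $g_k$. The label of $b+1$ supplies a uniform variable, from which $x_k$ is generated with density $\phi(x)(1+g_k\chi(x))$.

Let $\tilde M_k$ be (4) with the factors at the finishing times of block $b$ replaced by $1+g_i\int\chi\,q_{\theta,i}$. The block finishes as soon as $\log\tilde M_k\ge\Gamma_b$, or some interval $I$ of its finishing times has
$$\Big|\sum_{i\in I}g_iy_i\Big|>4\sqrt{\log n}\,\|\mathbf y_I\|.\tag{5}$$
Block $b+1$ then enters the ordinary mode.

Whether a block finishes depends only on its label, $\mathbf y$ and $S$. At time $n$ the decoder simulates all labels and outputs a chain with the largest number of finished blocks.

### D. The scheme for all sequences

Without $J$ and $\bar R$, one symbol may carry many blocks. We therefore layer the blocks in the binary digits of $\Phi(x_k)$. The first $d$ digits confine $x_k$ to an interval of $Q$-probability $2^{-d}$, called a *cell*.

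Take $\lambda=\log(n/P_e)$ and
$$N_b=n+T_b,\qquad A_b=K_b+\lceil\log(N_b^6/P_e)\rceil,\qquad H_b=\lceil32\log N_b\rceil.$$
Each codebook entry is an infinite string of fair bits. Block $b$ has a score $F^b_k$, initially 0. Time $k$ has two steps.

1. Every unfinished block $b$, in increasing order, appends to the digits the first
$$\nu_k^b=\lceil A_b-F^b_{k-1}\rceil+H_b$$
bits of its entry. Let $C_k^b$ be the cell after block $b$ has written. Put $C_k^b=\mathbb R$ if $b=0$ or if $b$ finished before time $k$.
2. Once $y_k$ is known, the first unfinished block is *tested*: its score is updated, and it finishes if $F_k^b\ge A_b$. If it finishes, the next block is tested at the same time, and so on until one fails.

To define the score, let a model be a triple $\theta=(p,m,j)$ with $0\le p<n$ and $m,j\in\mathbb Z$. We call $p$ the *pivot*. The penalty of the model is
$$\operatorname{pen}(\theta)=\log\big[n^3(|m|+3)^2(|j|+3)^2\big].$$
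At time $i$ it gives the Gaussian law $P_{\theta,i}$ with scale $s=2^{j/n}$ and mean
$$(\hat x_p+msn^{-3})\,y_i/y_p,\tag{6}$$
where $\hat x_p$ is the $Q$-median of $C_p^b$. The mean is 0 if $p=0$ or $y_p=0$.

A *segment* consists of an interval $I$ of times at which block $b$ has been tested, contained in one half, and a model whose pivot is 0 or precedes $I$ in that half. Its value is
$$\sum_{i\in I}\big[\nu_i^b+\log P_{\theta,i}(C_i^b\mid C_i^{b-1})\big]-\operatorname{pen}(\theta).\tag{7}$$
The score is the supremum of the total value of a collection of disjoint segments. The empty collection is allowed, so scores are nonnegative and never decrease.

The size of a block is fixed when its predecessor finishes. Up to time $h$, all blocks are provisionally cut by the early rule. After time $h$ the late blocks are cut anew, with $L_{\max}=N_c^3$, where $c$ is the last early block. If all blocks finish, the remaining inputs are drawn from $S$.

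The decoder outputs a chain of finished blocks with the largest number of message bits. If these numbers are unbounded, then finite branching gives an infinite chain, which is output with $R=\infty$.

## VI. Proofs of the main results

In each scheme, $x_k$ is generated from entries of time $k$, selected according to the past. It has law $Q$ given the past, so (C1) holds. Equivalently, one may draw $\mathbf x$ first, fill in consistently the entries that the encoder reads, and draw all unread entries independently. This specifies the conditional probabilities for every $\mathbf x$.

Write $r=R_{\rm emp}$ and $L=nr$. Let $B$ be the first true block that does not finish, and let $T=T_{B-1}$.

### A. The block sizes

For an interval $I$, put
$$\Lambda_I(\alpha,s)=\sum_{k\in I}\log\frac{p_{\alpha y_k,s}(x_k)}{\phi(x_k)}=\frac{\log e}2\Big(\|\mathbf x_I\|^2-\frac{\|\mathbf x_I-\alpha\mathbf y_I\|^2}{s^2}\Big)-|I|\log s.$$
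Let $\Lambda_i=\Lambda_{I_i}(\alpha_i,\sigma_i)$ and $\Psi=\psi(L-L_1)+\psi(L-L_2)$.

**Lemma 1.** *If $\sigma_1,\sigma_2>0$, then $L<\infty$, $\ \Lambda_1+\Lambda_2\ge L+\Psi/8$, and $\Lambda_i\ge\psi(L_i)/8$.*

*Proof.* For $s>0$ and $u=\ln(\sigma_i/s)$,
$$\Lambda_i-\Lambda_{I_i}(\alpha_i,s)=|I_i|\log e\,\Big[\frac{e^{2u}-1}2-u\Big]\ge\frac18\,\psi\Big(n\log\frac{\sigma_i}s\Big),$$
because the bracket is at least $\frac12\min(u^2,|u|)$ and $|I_i|\ge0.4n$. Taking $s=1$ gives the last claim, since $\Lambda_{I_i}(\alpha_i,1)\ge0$.

Now let $\alpha$ be the least squares coefficient on $[1,n]$, and take $s^2=1-\hat\rho^2$. Then $\|\mathbf x-\alpha\mathbf y\|^2=s^2\|\mathbf x\|^2$, so $s>0$ and $\Lambda_{[1,n]}(\alpha,s)=L$. Since $\Lambda_{I_i}(\alpha_i,s)\ge\Lambda_{I_i}(\alpha,s)$, summing over the halves completes the proof. ∎

**Lemma 2.** *(a) $B=O\big(\sqrt{n/\Delta}+\log(2+T/n)\big)$.*

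*(b) Suppose that $\sigma_1,\sigma_2>0$, $L_1\le L_{\max}$ and $T<L$. Suppose also that, for some $\Omega\ge0$,*
$$\Lambda_1+\Lambda_2\le T_B+\Omega,\qquad\text{and}\qquad\Lambda_2\le K_B+\Omega\ \text{ if }B\text{ is early}.\tag{8}$$
*Then $L-T\le2(\Delta+2+\Omega)-\Psi/24$.*

*Proof.* (a) Count early and late blocks separately, by the distance of $T_{b-1}\in[0,T]$ from 0 or $\hat L$ respectively. There are $O(\sqrt{n/\Delta})$ blocks within distance $\sqrt{n\Delta}$. At most $2+80t/\psi(t)$ have distance in $(t,2t]$. Sum over $t=2^i\sqrt{n\Delta}$. The terms with $t\le n$ total $O(\sqrt{n/\Delta})$. Every other term is $O(1)$, and $[0,T]$ meets only $O(\log(2+T/n))$ of those ranges.

(b) Lemma 1 and (8) give
$$L-T\le K_B+\Omega-\Psi/8.\tag{9}$$
We use $\psi(u+v)\le2\psi(u)+2\psi(v)$. If $B$ is late, then $|T-\hat L|\le|L-L_1|+L-T+1$. Hence $K_B\le\Delta+2+(\Psi+L-T)/20$, and (9) gives the claim.

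If $B$ is early, then Lemma 1 and (8) give
$$\psi(T)\le\psi(L)\le2\psi(L_2)+2\Psi\le16(K_B+\Omega)+2\Psi.$$
By (3), $K_B\le\frac53(\Delta+1)+\frac23\Omega+\Psi/12$, and (9) again gives the claim. ∎

### B. Proof of Theorem 1

Here constants may depend on $\bar R$. Let $J$ be the set of $\mathbf x$ for which $\Lambda_I(0,s)>5\log n$ for some interval $I$ and some $s>0$. The Chernoff bound for a chi-square variable gives $Q^n(\sup_s\Lambda_I(0,s)>t)\le2^{1-t}$. Thus $Q^n(J)\le2n^{-3}\le P_A$.

For $\mathbf x\notin J$, the intervals of length one give $x_k^2\le9\log n$. So every factor in (4) is at most $n^7=2^H$.

In bounding the rate we may assume $T<\min(L,n\bar R)$. Lemma 2(a) then gives $B\lambda=O(\Delta)$.

**Lemma 3.** *Let $\mathbf x\notin J$ and $T<\min(L,n\bar R)$. Suppose that $\log M_n\le T_B+O(\Delta)$. If $B$ is early, suppose also that $\log(M_n/M_t)\le K_B+O(\Delta)$ for some $0\le t\le h$. Then $L-T=O(\Delta)$.*

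*Proof.* Put $\Lambda_i'=\Lambda_{I_i}(\alpha_i,\max(\sigma_i,n^{-1/10}))$. On $I_i$, round this scale up to the grid and take $\tau=n$. Let $p$ be the first time in $I_i$ with $|\alpha_iy_p|\ge n^{-3}$, or $n+1$ if there is none. In the first case choose $a$ within $n^{-8}$ of $\alpha_iy_p$. Since $|\alpha_iy_k|\le\|\mathbf x\|\le n$, each mean is within $n^{-3}$ of $\alpha_iy_k$. These parameters therefore attain $\Lambda_i'-O(1)$, and
$$\log M_n\ge\Lambda_1'+\Lambda_2'-O(\log n).$$

Some model has a product of at least $M_t$ up to time $t$. Lower its first-half parameter $\tau$ to at most $t$, and use the parameters above on $I_2$. This gives
$$\log(M_n/M_t)\ge\Lambda_2'-O(\log n).$$

If some $\sigma_i<n^{-1/10}$, then $\Lambda_1'+\Lambda_2'\ge0.03\,n\log n$. This is impossible, since (3) gives $T_B\le n\log n/400+O(n)$. So $\Lambda_i'=\Lambda_i$ and $L_1\le L_{\max}$, and Lemma 2(b) applies with $\Omega=O(\Delta)$. ∎

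*The scheme of Section V-B.* Up to the first error, $M_k/M_t$ is a martingale starting at 1 for each wrong candidate. By Ville's inequality, each block is in error with probability at most $2^{K_b}2^{-K_b-\lambda}=P_e/n$. There are at most $n$ blocks, so (C2) holds.

Suppose that there is no error and that $\mathbf x\notin J$. A finished block raises $\log M$ by at most $K_b+\lambda+H$. The pause raises it by $O(\log^2n)$, and the unfinished block by less than $K_B+\lambda$. Since $H\le7\lambda$, Lemma 3 gives (C3).

This proves the second claim of the theorem, and also the first when $P_e\le1/n$.

*The scheme of Section V-C, for $P_e\ge1/n$.* Given $\mathbf x$, the true signs may be drawn in advance for all $k$, independently, with $\mathbb Eg_k=\chi(x_k)$. For the error analysis we condition on them too. The true chain is then fixed.

Before a block $b$ finishes, $\tilde M<2^{\Gamma_b}$, and one sign multiplies $\tilde M$ by at most 2. So every finished block ends with $\tilde M\le2^{\Gamma_b+1}$.

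Consider a successor of a finished block that is not on the true chain. Reveal its inputs at its predecessor's finishing times, then its ordinary inputs, then its signs. The metric is a martingale along this order, because
$$\mathbb E\big[q_{\theta,i}(x_i)/\phi(x_i)\mid g_i\big]=1+g_i\int\chi\,q_{\theta,i}.$$
Put $\pi=2^{\Gamma_b+1-\Gamma_{b+1}}$. The metric reaches $2^{\Gamma_{b+1}}$ with probability at most $\pi$. The successor enters the finishing mode with probability at most $2^H\pi$. Given that, (5) has probability at most $2n^2e^{-8\log n}\le2^{-H}$. So the successor finishes with probability at most $2\pi$.

Summing over contents, including the at most $n^2$ values of $\hat L$ where needed, the expected number of finished wrong successors is at most $q=P_e/16$.

If the decoder chooses a chain that leaves the true one after $j\le B-1$ blocks, that chain has at least $\max(1,B-1-j)$ further finished blocks. The probability of a wrong choice is therefore at most $q+q/(1-q)\le3q$. This proves (C2).

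Now let $\mathbf x\notin J$, so that $\chi$ does not clip. By Hoeffding's inequality, except with probability $n^{-7}$, all intervals satisfy
$$\Big|\sum_{i\in I}(g_i-\chi(x_i))y_i\Big|\le4\sqrt{\log n}\,\|\mathbf y_I\|.$$
Assume this. On an interval where (5) fails, $|\mathbf x_I^T\mathbf y_I|\le24\log n\,\|\mathbf y_I\|$. Hence, for all $\alpha$ and all $s\ge n^{-1/10}$,
$$\Lambda_I(\alpha,s)\le\Lambda_I(0,s)+O(s^{-2}\log^2n)=O(n^{1/5}\log^2n).$$
Each model in $\Theta$ has at most six pieces of this form. The symbol at which a block finishes contributes at most $H$. So $\log M$ rises by at most $n^{1/4}$ during any finishing mode.

Since $K_b\ge n^{1/3}>n^{1/4}+H$, and one symbol adds at most $H$, induction shows that no true block is aborted. It follows that
$$\log M_n\le\Gamma_B+n^{1/4}=T_B+O(\Delta).$$
If $B$ is early, then $\log M_t\ge\Gamma_{B-1}-H$ at the time $t\le h$ when its size was fixed. Lemma 3 now applies. The total failure probability is at most $3q+n^{-7}\le P_e$, which proves (C3). ∎

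### C. Proof of Theorem 2

Put
$$\lambda=\log(1/P_e),\qquad\eta=\gamma(\lambda/n)^{1/3},\qquad G=n\eta^2,$$
where $\gamma$ is a small absolute constant. Suppose that $0\le n\delta\le G$. Replace $R$ by $\min(R,1)$, and let the message $W$ consist of fair bits.

Let $\mathbb P_t$ be the following law. For $k\le t$, the output $Y_k$ is $\sqrt\eta X_k$ plus independent $\mathcal N(0,1-\eta)$ noise. The later outputs are independent standard Gaussians. Write $\mathbb P=\mathbb P_n$. By Bayes' rule,
$$d\mathbb P_t/d\mathbb P_0=2^{\imath_t},\qquad\imath_t=\Lambda_{[1,t]}\big(\sqrt\eta,\sqrt{1-\eta}\big).$$
By (C1), the pairs $(X_k,Y_k)$ are i.i.d. under $\mathbb P$. Let $\mathcal F_t=\sigma(S,Y^t)$.

Run the system on the output $(Y^t,0,\dots,0)$. Let $\mathbf X^{[t]}$ be the resulting input, $D_t$ the decoded string, and $m_t\le n$ its length. For $u\le t$, the density $2^{\imath_u}$ is a function of this input and output. So the bounds in (C2) and (C3) hold for $D_t$ under $\mathbb P_u$, and $\mathbf X^{[t]}$ has law $Q^n$.

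*Step 1: the decoder keeps up with $\imath_t$.* Let $U=\langle X^t,Y^t\rangle^2/\|Y^t\|^2$. Then
$$2\ln2\cdot\imath_t\le\frac{U+\eta(t-\|X^t\|^2)}{1-\eta},\qquad2\ln2\cdot nR_{\rm emp}\ge\frac{nU}{\|\mathbf X^{[t]}\|^2}.$$
Under $\mathbb P$ we have $\mathbb EU=\eta t+1-\eta$. By the Markov and Chebyshev inequalities, with probability $0.99$ we have $U=O(n\eta)$, and both squared norms are within $O(\sqrt n)$ of their means. In that case
$$\imath_t-nR_{\rm emp}\le O(n\eta^2+\eta\sqrt n)=O(G),$$
and $\imath_t\le n$ if $\gamma$ is small. So there is an absolute constant $C_1$ such that, for every $t\ge1$,
$$\mathbb P\big(D_t\text{ is correct and }m_t\ge\imath_t-C_1G\big)\ge0.98.\tag{10}$$

*Step 2: every stretch of time pays for verification.* Let $Z_t$ be the logarithm of the density of $\mathbb P$ with respect to $\mathbb P_0$ on $\mathcal F_t$. Put $\ell=\lceil4(C_1+1)n\eta\rceil$ and $t'=t+\ell\le n$.

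Call a string *likely* if, given $\mathcal F_t$, it is a prefix of $W$ with $\mathbb P$-probability above $\frac12$. There is at most one likely string of each length. Let $\mathcal A\in\mathcal F_{t'}$ be the event that $D_{t'}$ is not likely. Under $\mathbb P_t$ the outputs after time $t$ carry no information about $W$, so (C2) gives $\mathbb P_t(\mathcal A)\le2P_e$.

Under $\mathbb P$, the increment $\imath_{t'}-\imath_t$ has mean at least $\ell\eta/2$ and variance at most $3\ell\eta$. It thus exceeds $(C_1+1)G$ with probability $1-o(1)$. By (10), with probability $0.98-o(1)$ the string $D_{t'}$ is a prefix of $W$ of length at least $\imath_t+G$. On the other hand, for each $m\le n$,
$$\mathbb P\big(W_1^m\text{ is likely},\ \imath_t\le m-G\big)\le2^{m-G}\,\mathbb P_0(W_1^m\text{ is likely})\le2^{-G}.$$
Since $n2^{-G}\to0$, we get $\mathbb P(\mathcal A)\ge0.97$.

Let $\xi=Z_{t'}-Z_t$, so that $d\mathbb P/d\mathbb P_t=2^\xi$ on $\mathcal F_{t'}$. Writing $\xi^-=\max(-\xi,0)$, we obtain
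$$\mathbb P(\xi\le\lambda/2)\le0.03+2^{\lambda/2}\cdot2P_e\le0.1,\qquad\mathbb E\,\xi^-\le\max_{z\ge0}z2^{-z}<0.54.$$

Apply this to $q=\lfloor n/\ell\rfloor$ consecutive stretches. With probability at least $0.8$, at least half of the increments exceed $\lambda/2$. Since $\lambda/8>1.24$, with probability at least $0.56$ their negative parts total at most $q\lambda/8$. Hence
$$\mathbb P(Z_{q\ell}\ge q\lambda/8)\ge0.36.\tag{11}$$

*Step 3: the total payment is limited.* Take $t=q\ell$. The events in (10) and (11) hold together with probability above $\frac14$. Under $\mathbb P_0$, given $\mathcal F_t$, the string $D_t$ is correct with probability $2^{-m_t}$. A change of measure gives
$$\tfrac14\le2^{C_1G}\,\mathbb E_0\big[2^{m_t}\mathbf 1\{D_t\text{ correct},\,Z_t\ge q\lambda/8\}\big]=2^{C_1G}\,\mathbb P_0(Z_t\ge q\lambda/8)\le2^{C_1G-q\lambda/8}.$$
But
$$q\lambda\ge\frac{\lambda}{10(C_1+1)\eta}=\frac G{10(C_1+1)\gamma^3}.$$
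For small $\gamma$ this is a contradiction. Thus $\delta>G/n=\gamma^2(\lambda/n)^{2/3}$. ∎

### D. Proof of Theorem 3

*Error probability.* Fix $\mathbf x$, $\mathbf y$ and a wrong candidate for block $b$ whose predecessors are true. Its digits are independent fair bits. So each factor $2^{\nu_i^b}P_{\theta,i}(C_i^b\mid C_i^{b-1})$ has conditional mean 1. Define the factors to be 1 after the candidate finishes.

The sum of $2^{-\operatorname{pen}}$ over all segments is at most $\frac12$. Hence the sum of $2^{\text{total value}}$ over all collections has expectation at most 2. By Markov's inequality, the candidate finishes with probability at most $2^{1-A_b}$.

Allowing for $N_{b-1}^3+1$ values of $\hat L$, the error probability is at most
$$\sum_b2(N_{b-1}^3+1)N_{b-1}^{-6}P_e\le P_e,$$
since $N_{b-1}\ge n+b-1$.

*Rate.* The true chain is always available to the decoder, so $nR\ge T$. We may assume that only finitely many true blocks finish. Then at each time exactly one block fails its test. We first show that rounding to its cell is harmless.

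**Lemma 4.** *Suppose that block $b$ fails its test at time $k$. Put $C=C_k^b$ and $N=N_b$, and let $|C|$ be the length of $C$. Then $C\subset[-N,N]$ and $|C|\le N^{-20}|x_k|$. Moreover, for each earlier $p$ in the same half with $y_p\ne0$,*
$$|C|+|\hat x_p-x_p|\,|y_k/y_p|\le N^{-6}\,|x_k-x_py_k/y_p|.\tag{12}$$

*Proof.* The cell $C$ has at most $\sum_{a\le b}(A_a+H_a)\le N^2/2$ digits, so $|C|\ge2^{-N^2}$. A model with $m=0$ and scale in $[2^{-N^2},2^{N^2+1}]$ has penalty at most $10\log N$. Using it on the segment $\{k\}$ gives
$$F_k^b\ge A_b+H_b+\log P_{\theta,k}(C)-10\log N.$$
Therefore
$$N^{32}\le2^{\nu_{k+1}^b}\le2N^{10}/P_{\theta,k}(C).\tag{13}$$

The two unbounded cells of this depth cover $\{|x|>N\}$. Each has probability above $0.15$ under a zero mean model with scale in $[N,2N]$. By (13), $C$ is neither of them, so $C\subset[-N,N]$.

Let $\mu$ be 0 or $\hat x_py_k/y_p$, and put $t=\max(|x_k-\mu|,|C|)$. If $t\le2^{N^2}$, a scale in $[t,2t]$ gives $P_{\theta,k}(C)\ge|C|/(40t)$. Then (13) yields
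$$|C|\le N^{-20}|x_k-\mu|.\tag{14}$$
For larger $t$, (14) is immediate.

It remains to bound the error in the pivot. Let $a\le b$ be the block that fails at time $p$. Put $C'=C_p^a$ and $\nu'=\nu^a_{p+1}$, and let $d$ be the number of digits that blocks $a+1,\dots,b$ write at time $p$. We use three facts.

- The zero mean case of the argument above, at time $p$, gives $2^{\nu'}\le80N^{10}|x_p|/|C'|$.
- The density $\phi$ varies by a factor of at most 2 on $C'$, so $|C_p^b|\le2^{1-d}|C'|$.
- Scores never decrease, so $|C|\ge2^{-\nu'-d}$.

Together they give $|\hat x_p-x_p|\le N^{12}|x_p|\,|C|$.

Write $E=|x_k-x_py_k/y_p|$ and $D=|\hat x_p-x_p||y_k/y_p|$. Then $D\le N^{12}|C|(N+E)$. By (14), $|C|\le N^{-20}(E+D)$ and $|C|\le N^{-19}$. Hence $D\le N^{-7}(2E+D)$, and (12) follows. ∎

Next we describe a half by a few models. Put $E_k=|x_k-x_py_k/y_p|$ for the pivot $p$ used at time $k$, and $E_k=|x_k|$ if $p=0$.

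**Lemma 5.** *Suppose that $|x_k|\le N$ on $I_i$, where $N\ge n$. Let $s\in[\sigma_i,2N]$ be a grid scale, and put $z=\log^+(1/s)+\log N$. Then $I_i$ can be partitioned into intervals, each carrying a model whose pivot is 0 or precedes it in $I_i$, with the following properties. If $\mu_k$ and $s_k$ are the mean and scale at time $k$, with $x_p$ in place of $\hat x_p$ in (6), then:*

1. *$|x_k-\mu_k|\le ns_k$ and $E_k\le n^2s_k$;*
2. *$\sum_{k\in I_i}\log\big[p_{\mu_k,s_k}(x_k)/\phi(x_k)\big]\ge\Lambda_{I_i}(\alpha_i,s)-O(z)$;*
3. *each penalty is $O(\log(nz))$, and the penalties total $O(z)$.*

*Proof.* Put $u_k=\alpha_iy_k$, so that $|x_k-u_k|\le\sqrt n\,s$. Scan the half with a reference value $V$, initially $sn^{-3}$. Call $k$ a *record* if $\beta_k=|u_k|/V>n$, and in that case reset $V=|u_k|$. The intervals are the single records and the maximal runs of other times. The pivot is the preceding record, or 0 if there is none.

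On a run, use the scale $s$. Before the first record, $|u_k|\le sn^{-2}$. After a record $p$ we have $|y_k/y_p|\le n$, and we choose $|m|\le n^4$ with $|x_p+msn^{-3}-u_p|\le sn^{-3}$. In both cases $|\mu_k-u_k|\le sn^{-2}$ and $E_k\le(n+1)\sqrt n\,s$. So property 1 holds, and all the runs together lose $O(1)$ in property 2.

At a record, use $m=0$ and a scale $s_k\in[n\beta_ks,\,2n\beta_ks]$. Then $|x_k-\mu_k|=E_k\le s_k$, and the loss is at most $\log(2n\beta_k)+1\le3\log\beta_k$. The product of the $\beta_k$ over the records telescopes, and $|u_k|\le N^2$. So $\sum\log\beta_k\le5z$, which proves property 2.

There are at most $\min(n,5z/\log n)$ records, and every model has $|j|=O(nz)$. Property 3 follows by treating $z\le n^2$ and $z>n^2$ separately. ∎

Define the *progress* $\Pi_k=\sum_{a<b}A_a+F_k^b$, where $b$ is the block that fails at time $k$, and $\Pi_0=0$.

**Lemma 6.** *Let $b^*$ be the block that fails at the end of $I_i$, and let $N=N_{b^*}$. For every grid scale $s\in[\sigma_i,2N]$, the progress increases during $I_i$ by at least*
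$$\Lambda_{I_i}(\alpha_i,s)-O\big(b^*\log N+\log^+(1/s)\big).$$

*Proof.* By Lemma 4, $|x_k|\le N$ on $I_i$, so Lemma 5 applies. Let $\ell_k$ be the $k$-th term in its property 2, and let $b$ be the block that fails at time $k$.

Move $x_k$ within $C_k^b$, and replace $x_p$ by $\hat x_p$. By Lemma 4 and property 1, the distance to the mean changes by at most $n^{-4}s_k$, and $\log\phi$ changes by $O(n^{-4})$. Therefore
$$\log\frac{P_{\theta,k}(C_k^b)}{Q(C_k^b)}\ge\ell_k-\frac1n.$$
The bracket in (7) is thus at least $\ell_k-1/n-d_k$, where $d_k$ is the number of digits written by the blocks that finish at time $k$.

The times in $I_i$ at which a given block fails form an interval. Split it by the partition of Lemma 5, and add the resulting segments to that block's score. A block $a$ that finishes at time $k$ adds a further $A_a-F^a_{k-1}$ to the progress, which covers its part of $d_k$ up to $H_a+1$. So the progress increases by at least
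$$\sum_k\ell_k-1-\sum_{a\le b^*}(H_a+1)-O\big(z+b^*\log(nz)\big).$$
Finally, $b^*\log z\le b^*\log b^*+z\log e$ and $b^*\le N$. ∎

We now prove (2). If $\sigma_i=0$, letting $s\to0$ in Lemma 6 makes the progress infinite, which is impossible. So $\sigma_1,\sigma_2>0$. In particular, $\hat\rho^2=1$ forces all blocks to finish.

Take for $s$ the smallest grid scale that is at least $\sigma_i$. This loses at most one bit against $\Lambda_i$. For the first half, Lemmas 1 and 6 give
$$\psi(L_1)/8\le N_c^2+O(N_c\log N_c+|L_1|/n).$$
Hence $L_1\le N_c^3=L_{\max}$.

We may assume $T<L$, and then $\log N_B=O(\log(n+L))$. Also $\log^+(1/\sigma_i)\le r+1+\Psi/n$. We have $\Pi_n\le\sum_{b\le B}A_b$, and $\Pi_n-\Pi_h\le A_B$ if $B$ is early. So Lemma 6 gives (8) with
$$\Omega=O\Big(B\big(\lambda+\log(2+r)\big)+r+\Psi/n\Big).$$
The term $\Psi/n$ is absorbed by $-\Psi/24$ in Lemma 2(b). By Lemma 2(a),
$$L-T=O\Big(\Delta+r+\big(\sqrt{n/\Delta}+\log(2+r)\big)\big(\lambda+\log(2+r)\big)\Big).$$
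Here $\lambda\sqrt{n/\Delta}=\Delta$. The term $\sqrt{n/\Delta}\,\log(2+r)$ is $O(\Delta)$ for $r\le n$, and $O(r)$ otherwise. Thus $L-T=O(\Delta+r+\lambda\log(1+r))$, which is (2).

*The converse part.* Fix $\mathbf y\ne0$ and let the message consist of fair bits. It is independent of the decoder's output, so $\mathbb E[2^{nR}\mathbf 1\{\text{correct}\}]\le1$. By (C1), $1-\hat\rho^2$ has the $\mathrm{Beta}(\frac{n-1}2,\frac12)$ law. Hence $\Pr(t\le R_{\rm emp}<t+1)\ge c_n2^{-(n-1)t}$ for $t=0,1,\dots$, with $c_n>0$. It follows that
$$\sum_{t\ge0}\tfrac12c_n\,2^{n(at-\delta)-(n-1)t}\le1$$
when $a\ge0$. This forces $a<1-1/n$. ∎

## VII. Examples

### A. Block length and error exponent

Fix $P_e,P_A\le10^{-3}$ and $\bar R\ge1$. By Theorems 1 and 2, the block length needed for a small redundancy $\delta$ is of order $\delta^{-3/2}$. A redundancy of $\sqrt{\log n/n}$ would require order $\delta^{-2}\log(1/\delta)$. If instead $P_e=2^{-nE}$ with $0<E\le1$, the smallest loss in rate is of order $E^{2/3}$.

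### B. One informative symbol

Let $\mathbf y=(0,\dots,0,1)$ and $x_n^2=\sum_{k<n}x_k^2=n$, so that $R_{\rm emp}=\frac12$. A decoder that waits for correlation completes at most one block, so the scheme of [1] must exclude such inputs. Theorem 3 delivers $n/2-O(n^{1/3}\lambda^{2/3})$ bits on this pair.

## VIII. Further study

The following questions remain open.

- For constant $P_e$, the optimal order is attained here with output feedback, an excluded set and a ceiling. The one bit scheme and Theorem 3 are then a factor $(\log n)^{2/3}$ above the lower bound. We do not know whether this factor is needed in either case.
- The constants in Theorems 1 and 2 are not matched.
- The optimal redundancy for the vector rate functions of [3], [4] is not determined here.
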